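\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Lp}{\mathrm{L}^2(\R_+)}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\J}{\mathcal{J}_{\alpha}}
\newcommand{\hJ}{\widehat{\mathcal{J}}_{\alpha}}
\newcommand{\Ha}{\mathcal{H}_{\alpha}}
\newcommand{\hH}{\widehat{\mathcal{H}}_{\alpha}}
\newcommand{\et}{\mathbf{e}_{\alpha,t}}
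\newcommand{\pa}{\pi_{\alpha}}
\newcommand{\eps}{\varepsilon}

\title[Spectral decomposition of a reflected stable semigroup]{A short proof of the spectral decomposition of a reflected stable semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Patie and Zhao on the spectral decomposition and the heat kernel of the spectrally negative $\alpha$-stable process reflected at its infimum, $1<\alpha<2$. In the Fourier inversion formula on the half-line, the exponentials may be replaced by Mittag-Leffler functions, and these are bounded eigenfunctions of the semigroup. Applying the semigroup and rotating the path of integration once produces the heat kernel. The argument starts from the Laplace transform of the stable law and needs no intertwining, excursion theory or Wiener--Hopf factorization. It proves the whole theorem, and halves the time threshold in its weighted part.
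\end{abstract}
\maketitle

\section{Introduction}
Derivatives of non-integer order describe transport in which long jumps cannot be neglected. A basic model on the half-line is the Cauchy problem
\[
\partial_t v(t,x)=\mathbf{D}_\alpha v(t,x),\qquad v(0,x)=f(x),
\]
where $1<\alpha<2$ and $\mathbf{D}_\alpha$ is the Caputo derivative
\[
{}^CD^\alpha_+f(x)=\frac{1}{\Gamma(2-\alpha)}\int_0^x f''(y)(x-y)^{1-\alpha}dy
\]
or its formal adjoint, the right-sided Riemann--Liouville derivative. With a reflecting condition at the origin, the first problem is solved by the semigroup $P$ of the spectrally negative $\alpha$-stable process reflected at its infimum, and the second by the adjoint semigroup $\hP$, see \cite{BKMSS,BDP,PSimon}. Although $P$ is not self-adjoint, Patie and Zhao \cite[Theorem 6.1]{PZ} diagonalized both semigroups in $\Lp$ and expressed the heat kernel as an explicit integral. The aim of this paper is to prove their result, which is Theorem~\ref{thm:main} below, by a short and self-contained argument.

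The proof in \cite{PZ} intertwines $P$ with a Bessel semigroup. It draws on the Lamperti representation, recurrent extensions, entrance laws, exponential functionals of subordinators, the Hankel transform and several Mellin--Barnes integrals, and it identifies the kernel by testing against the dilates of an entrance density. Patie and Sarkar \cite{PSarkar} have since developed this approach into a general theory of self-similar semigroups. A different method was used by Kuznetsov and Kwa\'snicki \cite{KK}, and then by Mucha \cite{Mucha}, for killed stable processes. It consists in computing the resolvent and inverting the Laplace transform in time by a deformation of contours. For the reflected process, the resolvent was computed from the generator, and shown to be sectorial, by Baeumer et al.~\cite{BKMSS}.

Our proof uses neither an auxiliary self-adjoint semigroup nor a formula for the resolvent. Let $E_\alpha$ be the Mittag-Leffler function and put $u_z(x)=E_\alpha(z^\alpha x^\alpha)$. The theorem involves only the eigenfunctions $u_z$ with $z^\alpha<0$. The simplification comes from working first with \emph{imaginary} $z$. The difference $\alpha u_z(x)-e^{zx}$ is bounded and holomorphic in the right half-plane, so it contributes nothing to the Fourier inversion of a test function $f$ carried by $(0,\infty)$. With $\Lap f$ the Laplace transform of $f$, this gives
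\[
f=\frac{\alpha}{2\pi i}\int_{i\R}\Lap f(z)\,u_z\,dz,
\qquad\text{and hence}\qquad
P_tf=\frac{\alpha}{2\pi i}\int_{i\R}e^{tz^\alpha}\Lap f(z)\,u_z\,dz .
\]
The heat kernel can be read off the second formula. It takes the form found in \cite{PZ} when the two halves of the imaginary axis are turned to the rays $\arg z=\pm\pi/\alpha$.

Each ingredient has a history. The description of the reflected process as a time change is due to Bertoin \cite[Lemma 2]{B92}, and the duality between time changes is a case of the theory of Walsh \cite{Walsh}. Both are used in \cite[Lemma 2.1]{PZ}, see also \cite{BKT}. The $u_z$ are scale functions, whose role for reflected one-sided L\'evy processes is known from the work of Pistorius \cite{Pistorius}. Fourier-type inversion formulas with Mittag-Leffler kernels go back to Dzhrbashyan \cite{Dzh}, and Gubreev \cite{Gubreev} applied them to non-self-adjoint operators. The rotation of the contour is in the spirit of \cite{KK}. Finally, the passage from the eigenfunctions to the expansion of $\hP$, and the generating function in Section~\ref{sec:reg}, are taken from \cite{PZ}. None of the results of these papers is assumed here: what we need is proved directly.

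Section~\ref{sec:semi} introduces the two semigroups and shows that they are adjoint. Section~\ref{sec:eig} contains the eigenfunctions and the inversion formula, and Section~\ref{sec:op} defines the operators appearing in the theorem. The theorem is stated and proved in Section~\ref{sec:spec}, where we also recover the regularity results of \cite{PZ}. An appendix proves the one estimate on $E_\alpha$ that we use.

\subsection{Notations}
We fix $\alpha\in(1,2)$ and write $\R_+=(0,\infty)$. The inner product and the norm of $\Lp$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\Lap f(z)=\int_0^\infty e^{-zy}f(y)dy$. We denote by $f_+$ the function on $\R$ equal to $f$ on $\R_+$ and to $0$ elsewhere. Powers are principal, and $C$ is a finite constant which may change from line to line. We set
\[
\pa=\frac{\pi}{\alpha},\qquad \omega=e^{i\pa},\qquad c=-\cos\pa>0,\qquad \et(q)=e^{-tq^\alpha},
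\]
and we identify $\et$ with the corresponding multiplication operator. The entire function $E_\alpha(w)=\sum_{n\ge0}w^n/\Gamma(\alpha n+1)$ satisfies the classical estimate
\begin{equation}\label{eq:ML}
\left|\alpha E_\alpha(z^\alpha)-e^z\right|\le C(1+|z|)^{-\alpha},\qquad |\arg z|\le\pa,
\end{equation}
see Appendix~\ref{sec:app}.

\section{The reflected stable semigroup and its adjoint}\label{sec:semi}
Under $\Prob_x$, let $Z$ be the L\'evy process without positive jumps, started at $x\in\R$, such that
\begin{equation}\label{eq:Z}
\E_0\left[e^{pZ_t}\right]=e^{tp^\alpha},\qquad p,t\ge0 .
\end{equation}
The reflected process is $X=Z+K$, where $K_t=0\vee\sup_{s\le t}(-Z_s)$. Put
\[
A_s=\int_0^s\I_{\{Z_r>0\}}dr,\qquad \tau_t=\inf\{s>0;\ A_s>t\}.
\]
Under $\widehat\Prob_x$, let $\hZ$ start at $x$ and have the increments of $-Z$. Define $\widehat A$ and $\hat\tau$ from $\hZ$ in the same way, and let $\hX_t=\hZ_{\hat\tau_t}$. The two semigroups are
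\[
P_tf(x)=\E_x[f(X_t)],\qquad \hP_tf(x)=\widehat\E_x[f(\hX_t)],\qquad t,x\ge0.
\]
The time changes are finite. Indeed, $Z$ is centered, so it oscillates and $A_\infty>0$ a.s. Scaling then forces $A_\infty=\infty$ when $x=0$, and a fortiori when $x>0$. The same holds for $\widehat A$.

\begin{proposition}\label{prop}
Let $t>0$ and $x\ge0$.
\begin{enumerate}
\item\label{it:tc} Under $\Prob_x$, the variables $X_t$ and $Z_{\tau_t}$ have the same law, and this law has no atom at $0$.
\item\label{it:dual} $P_t$ and $\hP_t$ are mutually adjoint contractions of $\Lp$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{it:tc} We use the familiar device of restarting at a small level $\eps>0$. Let $X^\eps$ start at $x$ and follow the increments of $Z$, except that it is reset to $\eps$ whenever it would enter $(-\infty,0]$. The gaps between resets are i.i.d.~and positive, so the resets do not accumulate. The process $K^\eps=X^\eps-Z$ is non-negative, non-decreasing and larger than $-Z$, whence $K^\eps\ge K$. Moreover, $K^\eps_t$ is either $0$ or $\eps-Z_s$, where $s\le t$ is the time of the latest reset. Therefore
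\begin{equation}\label{eq:eps}
X\le X^\eps\le X+\eps .
\end{equation}
Now delete from the path of $Z$ every time interval running from an entrance into $(-\infty,0]$ to the next entrance into $[\eps,\infty)$. The latter takes place exactly at $\eps$, since $Z$ has no positive jumps. By the strong Markov property, the remaining pieces, put end to end, form a copy of $X^\eps$. This copy is $(Z_{\tau^\eps_t})_{t\ge0}$, where $\tau^\eps_t=\inf\{s;\ A^\eps_s>t\}$ and $A^\eps_s$ is the time retained in $[0,s]$. As
\[
\int_0^s\I_{\{Z_r\ge\eps\}}dr\le A^\eps_s\le A_s,
\]
we have $A^\eps_s\to A_s$ from below, and so $\tau^\eps_t\to\tau_t$ from above, as $\eps\to0$. By right-continuity $Z_{\tau_t^\eps}\to Z_{\tau_t}$, and \eqref{eq:eps} gives the equality in law.

Since $X_t$ is non-decreasing in the starting point, $\Prob_x(X_t=0)\le\Prob_0(X_t=0)$. The right-hand side does not depend on $t>0$, by scaling, and its integral over $t$ is $\E_0\int_0^\infty\I_{\{Z_s=0\}}dA_s=0$. Hence it vanishes.

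\eqref{it:dual} Let $f,g\ge0$ be continuous with compact support in $[0,\infty)$, and let $\lambda>0$. By \eqref{it:tc} and the substitution $t=A_s$,
\[
\int_0^\infty e^{-\lambda t}\langle P_tf,g\rangle\,dt
=\int_0^\infty \E_0\left[\int_\R g_+(x)f_+(x+Z_s)\,e^{-\lambda\int_0^s\I_{\{x+Z_r>0\}}dr}dx\right]ds .
\]
Substitute $y=x+Z_s$, and recall that the reversed path $(Z_{(s-r)-}-Z_s)_{0\le r\le s}$ has the law of $\hZ$ under $\widehat\Prob_0$, see \cite[Lemma II.2]{B96}. We obtain the same expression with $(Z,f,g)$ replaced by $(\hZ,g,f)$, which equals $\int_0^\infty e^{-\lambda t}\langle f,\hP_tg\rangle dt$. Both inner products are bounded and right-continuous in $t$, so $\langle P_tf,g\rangle=\langle f,\hP_tg\rangle$. This is an identity between two Radon measures on $[0,\infty)^2$, so it extends to all Borel $f,g\ge0$. Taking $g=1$ and using Jensen's inequality, we get $\|P_tf\|^2\le\int_0^\infty P_t|f|^2dx=\|f\|^2$, and similarly for $\hP_t$.
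\end{proof}

\section{Eigenfunctions and an inversion formula}\label{sec:eig}
Recall that $u_z(x)=E_\alpha(z^\alpha x^\alpha)$ for $x\ge0$, and consider the pair of sectors
\[
\Sigma=\left\{z\ne0;\ \tfrac{\pi}{2}\le|\arg z|\le\pa\right\}.
\]
With $\delta=-\cos(\pi\alpha/2)>0$, we have, using \eqref{eq:ML} for the first bound,
\begin{equation}\label{eq:Sigma}
|u_z(x)|\le C,\qquad \left|e^{tz^\alpha}\right|\le e^{-\delta t|z|^\alpha},\qquad z\in\Sigma,\quad t,x\ge0 .
\end{equation}

\begin{theorem}\label{thm:eig}
Let $t,x\ge0$.
\begin{enumerate}
\item For every $z\in\Sigma$,
\begin{equation}\label{eq:eig}
P_tu_z(x)=e^{tz^\alpha}u_z(x).
\end{equation}
\item For every smooth $f$ with compact support in $\R_+$, the function $\Lap f$ is integrable on $i\R$, and
\begin{equation}\label{eq:inv}
f(x)=\frac{\alpha}{2\pi i}\int_{-i\infty}^{i\infty}\Lap f(z)\,u_z(x)\,dz .
\end{equation}
\end{enumerate}
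\end{theorem}

\begin{proof}
(1) Put $\lambda=z^\alpha$, and extend $u=u_z$ to a bounded continuous function on $\R$ by setting $u=1$ on $(-\infty,0)$. For real $p>|z|$, termwise integration gives
\begin{equation}\label{eq:Lu}
\Lap u(p)=\sum_{n\ge0}\frac{\lambda^n}{p^{\alpha n+1}}=\frac{p^{\alpha-1}}{p^\alpha-\lambda},
\qquad\text{so that}\qquad
\lambda\Lap u(p)=p^\alpha\Lap(u-1)(p).
\end{equation}
If $h$ is bounded and vanishes on $(-\infty,0)$, then \eqref{eq:Z} and Fubini's theorem give
\[
\int_\R e^{-px}\E_x[h(Z_s)]dx=e^{sp^\alpha}\Lap h(p),
\]
with absolute convergence. Apply this to $h=u-1$ and to $h=u_+$. It follows that the two sides of
\begin{equation}\label{eq:dynkin}
\E_x[u(Z_s)]-u(x)=\lambda\int_0^s\E_x[u_+(Z_r)]dr,\qquad x\in\R,
\end{equation}
have the same bilateral Laplace transform for $p>|z|$, namely $(e^{sp^\alpha}-1)\Lap(u-1)(p)$. Both sides are continuous in $x$, because $Z_r$ has no atoms for $r>0$. Thus \eqref{eq:dynkin} holds, and by the Markov property
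\[
u(Z_s)-\lambda\int_0^su(Z_r)\,dA_r,\qquad s\ge0,
\]
is a martingale. Up to time $\tau_t$ it is bounded by $(1+|\lambda|t)\sup|u|$. Stopping it at $\tau_t$ and using Proposition~\ref{prop}\eqref{it:tc}, we find
\[
P_tu(x)=u(x)+\lambda\int_0^tP_ru(x)\,dr,\qquad t,x\ge0,
\]
which is \eqref{eq:eig}.

(2) Two integrations by parts show that $|\Lap f(z)|\le C(1+|z|)^{-2}$ for $\Re z\ge0$. The function $z\mapsto\alpha u_z(x)-e^{zx}$ is holomorphic for $\Re z>0$. It is continuous and, by \eqref{eq:ML}, bounded for $\Re z\ge0$. Closing the contour with a large half-circle on the right therefore gives
\[
\int_{-i\infty}^{i\infty}\Lap f(z)\left(\alpha u_z(x)-e^{zx}\right)dz=0 .
\]
So \eqref{eq:inv} reduces to the Fourier inversion formula for $f_+$.
\end{proof}

\section{The spectral operators}\label{sec:op}
In the normalization of \cite{PZ}, the eigenfunction and the co-residual function are
\begin{align*}
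\J(x)&=\frac{E_\alpha(-x^\alpha)}{\Gamma(1+\frac1\alpha)}=\frac{u_\omega(x)}{\Gamma(1+\frac1\alpha)},\\
\hJ(y)&=\frac{\Gamma(\frac1\alpha)}{\pi}\,e^{-y\cos\pa}\sin(\pa-y\sin\pa)=\frac{\Gamma(\frac1\alpha)}{\pi}\,\Im\left(\omega e^{-\omega y}\right).
\end{align*}
By \eqref{eq:ML} and by inspection, respectively,
\begin{equation}\label{eq:J}
|\J(x)|\le C(1+x)^{-\alpha},\qquad|\hJ(y)|\le Ce^{cy},\qquad x,y\ge0.
\end{equation}
For $f\in\Lp$ and $q>0$, let
\[
\Ha f(q)=\int_0^\infty f(x)\J(qx)dx .
\]
Since $\hJ$ grows exponentially, the companion operator $\hH$ is defined in \cite{PZ} through the Mellin transform $\M_f(s)=\int_0^\infty x^{s-1}f(x)dx$. Up to a constant factor, this transform extends to a unitary map of $\Lp$ onto $\mathrm{L}^2(\frac12+i\R)$. One sets
\begin{equation}\label{eq:hH}
\M_{\hH f}(s)=m(s)\M_f(1-s),\qquad m(s)=\frac{\Gamma(\frac1\alpha)\Gamma(s)}{\Gamma(\frac{1-s}{\alpha})\Gamma(1-\frac{1-s}{\alpha})},\qquad\Re s=\tfrac12 .
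\end{equation}
The domain $\D(\hH)$ consists of all $f\in\Lp$ such that $m(s)\M_f(1-s)$ is square integrable on this line.

\begin{lemma}\label{lem:H}
The operator $\Ha$ is bounded and self-adjoint on $\Lp$. It is a bijection of $\Lp$ onto $\D(\hH)$, with inverse $\hH$.
\end{lemma}

\begin{proof}
Write $\Ha f(q)=\int_0^\infty\J(v)\,q^{-1}f(v/q)\,dv$. The function $q\mapsto q^{-1}f(v/q)$ has norm $v^{-1/2}\|f\|$ and Mellin transform $v^{s-1}\M_f(1-s)$. Since $\int_0^\infty v^{-1/2}|\J(v)|dv<\infty$, the operator $\Ha$ is bounded and
\[
\M_{\Ha f}(s)=\M_{\J}(s)\M_f(1-s),\qquad \Re s=\tfrac12 .
\]
The same bound holds with $|\J|$ in place of $\J$. As the kernel is real and symmetric, Fubini's theorem shows that $\Ha$ is self-adjoint.

By \eqref{eq:Lu} and analyticity, $\Lap u_\omega(p)=p^{\alpha-1}/(p^\alpha+1)$ for all $p>0$. Integrating against $p^{-s}dp$, we get
\[
\Gamma(1-s)\,\Gamma(1+\tfrac1\alpha)\,\M_{\J}(s)=\int_0^\infty\frac{p^{\alpha-s-1}}{p^\alpha+1}dp=\tfrac1\alpha\,\Gamma(\tfrac s\alpha)\,\Gamma(1-\tfrac s\alpha),
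\]
that is, $\M_{\J}(s)=1/m(1-s)$. Hence, for $f,g\in\Lp$, the relation $g=\Ha f$ is equivalent to $\M_f(s)=m(s)\M_g(1-s)$, which says that $g\in\D(\hH)$ and $f=\hH g$.
\end{proof}

\section{Spectral representation, heat kernel and regularity}\label{sec:spec}
\subsection{The expansions of $P$ and $\hP$ and the heat kernel}
We can now prove the theorem of Patie and Zhao.

\begin{theorem}\label{thm:main}
Let $t>0$.
\begin{enumerate}
\item\label{it:1} For every $g\in\Lp$, we have $\et\Ha g\in\D(\hH)$ and
\[
\hP_tg=\hH\et\Ha g .
\]
\item\label{it:2} For every $x\ge0$, the law of $X_t$ under $\Prob_x$ has the density
\begin{equation}\label{eq:kernel}
P_t(x,y)=\int_0^\infty e^{-tq^\alpha}\J(qx)\hJ(qy)\,dq,\qquad y>0 .
\end{equation}
The integral converges absolutely and locally uniformly in $(t,x,y)\in\R_+\times[0,\infty)^2$.
\item\label{it:3} The identity
\begin{equation}\label{eq:P}
P_tf=\Ha\et\hH f
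\end{equation}
holds in $\Lp$ in each of the following cases.
\begin{enumerate}
\item\label{it:3a} $f\in\D(\hH)$.
\item\label{it:3b} $\int_0^\infty|f(y)|^2e^{\eta y^\kappa}dy<\infty$ for some $\eta>0$ and $\kappa\ge\frac{\alpha}{\alpha-1}$, and $t>T_\alpha/2$, where
\[
T_\alpha=\frac{\eta}{\alpha-1}\left(\frac{2(\alpha-1)c}{\alpha\eta}\right)^{\alpha}\I_{\{\kappa(\alpha-1)=\alpha\}} .
\]
In this case $\hH f(q)$ stands for the absolutely convergent integral $\int_0^\infty f(y)\hJ(qy)dy$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $c=\cos((\alpha+1)\pa)$, the constant $T_\alpha$ is the one in \cite[Theorem 6.1]{PZ}. There, case \eqref{it:3b} is stated for $t>T_\alpha$.
\end{remark}

\begin{proof}
We begin with \eqref{it:2}. Let $f$ be smooth with compact support in $\R_+$. Evaluate \eqref{eq:inv} at $X_t$, take expectations and use \eqref{eq:eig}. Two applications of Fubini's theorem, both justified by \eqref{eq:Sigma}, give
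\[
P_tf(x)=\frac{\alpha}{2\pi i}\int_{-i\infty}^{i\infty}\Lap f(z)\,e^{tz^\alpha}u_z(x)\,dz=\int_0^\infty P_t(x,y)f(y)\,dy,
\]
where
\begin{equation}\label{eq:fourier}
P_t(x,y)=\frac{\alpha}{2\pi i}\int_{-i\infty}^{i\infty}e^{tz^\alpha-zy}u_z(x)\,dz=\frac{\alpha}{\pi}\,\Im\int_0^{i\infty}e^{tz^\alpha-zy}u_z(x)\,dz .
\end{equation}
As $X_t$ has no atom at $0$, this continuous function of $y$ is the density of $X_t$. The integrand is holomorphic off $(-\infty,0]$, and on $\Sigma$ its modulus is at most $Ce^{-\delta t|z|^\alpha+y|z|}$. Since $\alpha>1$, Cauchy's theorem allows us to turn the ray $i\R_+$ to $\omega\R_+$. For $z=q\omega$ we have $z^\alpha=-q^\alpha$, and therefore
\[
P_t(x,y)=\frac{\alpha}{\pi}\int_0^\infty e^{-tq^\alpha}E_\alpha(-q^\alpha x^\alpha)\,\Im\left(\omega e^{-\omega qy}\right)dq .
\]
This is \eqref{eq:kernel}, because $\Gamma(\frac1\alpha)=\alpha\Gamma(1+\frac1\alpha)$. The convergence is absolute and locally uniform by \eqref{eq:J}.

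Next, for $q>0$, the function $\J(q\,\cdot)$ belongs to $\Lp$ and is a multiple of $u_{q\omega}$. Proposition~\ref{prop}\eqref{it:dual} and \eqref{eq:eig} give, for $g\in\Lp$,
\[
\Ha\hP_tg(q)=\langle\hP_tg,\J(q\,\cdot)\rangle=\langle g,P_t\J(q\,\cdot)\rangle=e^{-tq^\alpha}\Ha g(q).
\]
Thus $\Ha\hP_t=\et\Ha$ and, on taking adjoints, $P_t\Ha=\Ha\et$. By Lemma~\ref{lem:H}, these two identities are \eqref{it:1} and \eqref{it:3a}.

It remains to prove \eqref{it:3b}. Put $\beta=\frac{\alpha}{\alpha-1}$. For $\theta,q>0$, differentiation shows that
\[
\max_{y\ge0}\left(2cqy-\theta y^\beta\right)=T(\theta)q^\alpha,\qquad T(\theta)=\frac{\theta}{\alpha-1}\left(\frac{2(\alpha-1)c}{\alpha\theta}\right)^{\alpha}.
\]
Hence, by \eqref{eq:J},
\begin{equation}\label{eq:young}
\int_0^\infty|f(y)\hJ(qy)|\,dy\le Ce^{T(\theta)q^\alpha/2}\int_0^\infty|f(y)|e^{\theta y^\beta/2}dy .
\end{equation}
By the Cauchy--Schwarz inequality, the last integral is finite for every $\theta<\eta$ if $\kappa=\beta$, and for every $\theta$ if $\kappa>\beta$. In both cases the infimum of $T(\theta)$ over these $\theta$ is $T_\alpha$, so we may choose one with $T(\theta)/2<t$. Then \eqref{eq:young} shows that $\et\hH f\in\Lp$. Since $\J$ is bounded, it also justifies Fubini's theorem in
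\[
P_tf(x)=\int_0^\infty P_t(x,y)f(y)\,dy=\int_0^\infty\J(qx)\,e^{-tq^\alpha}\hH f(q)\,dq ,
\]
and this is \eqref{eq:P}.
\end{proof}

\subsection{Regularity and the series form of the kernel}\label{sec:reg}
The same bounds yield \cite[Theorem 6.2]{PZ}, with analyticity in place of smoothness.

\begin{corollary}
The following statements hold.
\begin{enumerate}
\item $P_t(x,y)$ is real analytic on $\R_+^3$. Its derivatives of all orders are obtained by differentiating \eqref{eq:kernel} under the integral sign, and the resulting integrals converge locally uniformly.
\item $P_tf(x)$ is real analytic in $(t,x)$, on $\R_+^2$ in case \eqref{it:3a} and on $(T_\alpha/2,\infty)\times\R_+$ in case \eqref{it:3b} of Theorem~\ref{thm:main}.
\item Locally uniformly on $\R_+^3$,
\[
P_t(x,y)=\sum_{n=0}^\infty(1+t)^{-n-\frac1\alpha}\,\mathcal{P}_n(x^\alpha)\,\mathcal{V}_n\big(y(1+t)^{-\frac1\alpha}\big),
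\]
where
\[
\mathcal{P}_n(x)=\frac{1}{\Gamma(1+\frac1\alpha)}\sum_{k=0}^n\binom nk\frac{k!\,(-x)^k}{\Gamma(\alpha k+1)},\qquad
\mathcal{V}_n(y)=\frac1{n!}\int_0^\infty q^{\alpha n}e^{-q^\alpha}\hJ(qy)\,dq .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:ML}, $|E_\alpha(w)|\le E_\alpha(|w|)\le Ce^{|w|^{1/\alpha}}$ for all complex $w$. So $\J$ and $\hJ$ extend holomorphically to $\Re w>0$, where they are bounded by $Ce^{|w|}$. As $\alpha>1$, the integral \eqref{eq:kernel} converges locally uniformly for complex $t,x,y$ with positive real parts, and Weierstrass' theorem gives the first item.

The same argument applies to $\int_0^\infty\J(qx)e^{-tq^\alpha}\hH f(q)dq$, using either $\hH f\in\Lp$ or \eqref{eq:young}. This integral equals $P_tf(x)$ for almost every $x$. It does so for every $x>0$, because \eqref{eq:fourier}, \eqref{eq:Sigma} and Plancherel's theorem show that $x\mapsto P_t(x,\cdot)$ is continuous into $\Lp$. This proves the second item.

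Finally, multiplying power series gives $e^{q^\alpha}\J(qx)=\sum_n\mathcal{P}_n(x^\alpha)q^{\alpha n}/n!$. Insert this in \eqref{eq:kernel} and integrate term by term. For $x\le R$, we have $|\mathcal{P}_n(x^\alpha)|\le\mathcal{P}_n(-R^\alpha)$ and $\sum_n\mathcal{P}_n(-R^\alpha)q^{\alpha n}/n!\le Ce^{q^\alpha+Rq}$. The interchange, and the uniform convergence for $x,y\le R$ and $t\ge1/R$, therefore follow from $\int_0^\infty e^{-q^\alpha/R+2Rq}dq<\infty$.
\end{proof}

\appendix
\section{The Mittag-Leffler estimate}\label{sec:app}
For completeness we recall the textbook proof of \eqref{eq:ML}, see e.g.~\cite[Section 1.2]{Podlubny}. We may assume that $|z|\ge2$. Fix two angles $\frac\pi2<\theta_1<\theta_2<\pa$, and let $\theta$ be one of them at distance at least $(\theta_2-\theta_1)/2$ from $|\arg z|$. Let $\gamma_R$ be the boundary of $\{\zeta;\ |\zeta|>R,\ |\arg\zeta|<\theta\}$, oriented by increasing argument. For $R>|z|$, Hankel's formula $\frac1{\Gamma(a)}=\frac1{2\pi i}\int_{\gamma_R}e^\zeta\zeta^{-a}d\zeta$ and the geometric series give the first equality in
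\[
\alpha E_\alpha(z^\alpha)=\frac{\alpha}{2\pi i}\int_{\gamma_R}\frac{e^\zeta\zeta^{\alpha-1}}{\zeta^\alpha-z^\alpha}d\zeta
=e^z\,\I_{\{|\arg z|<\theta\}}+\frac{\alpha}{2\pi i}\int_{\gamma_1}\frac{e^\zeta\zeta^{\alpha-1}}{\zeta^\alpha-z^\alpha}d\zeta .
\]
The second is the residue theorem, the only possible pole between the two contours being $\zeta=z$. On $\gamma_1$ we have $|\zeta^\alpha-z^\alpha|\ge|z|^\alpha/C$. This holds on the arc because $|z|\ge2$, and on the rays because $\zeta^\alpha$ and $z^\alpha$ make an angle of at least $\alpha(\theta_2-\theta_1)/2$. So the last integral is at most $C|z|^{-\alpha}$ in modulus. When the indicator vanishes, $|e^z|\le e^{|z|\cos\theta_1}\le C|z|^{-\alpha}$. This proves \eqref{eq:ML}.

\end{document}
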